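\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textsc{Proof: }}{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Topological representation of matroids\\ by genuine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
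Swartz, Anderson and Engstr\"om represented arbitrary matroids by arrangements of homotopy spheres. Their spaces are cell complexes with the homotopy type of a sphere, and in general they are not manifolds.

We prove that every matroid is the intersection lattice of a centrally symmetric arrangement of unknotted spheres of some codimension $c$ on a standard sphere, in which all intersections are again spheres of the expected dimensions. The antipodal map can be replaced by any free linear action of a finite group. If no symmetry is required, every $c\geq 2$ works.

With central symmetry, no single codimension works for all matroids.
\end{abstract}

\section{Introduction}

Folkman and Lawrence \cite{FL} showed that every oriented matroid comes from a centrally symmetric arrangement of pseudospheres. Swartz \cite{Sw} extended this to all matroids, at the price of replacing spheres by homotopy spheres, and Anderson \cite{An} gave an explicit version. The most general theorem of this kind is due to Engstr\"om \cite{En}. Given a matroid $M$ of rank $r$ and a finite regular CW complex $X$, he constructs complexes $Y_F$, one for each flat $F$, with $Y_F\cap Y_G=Y_{F\vee G}$. The complex $Y_F$ has the dimension and the homotopy type of the join $X^{\ast(r-\rk F)}$, and a free action on $X$ induces one on the arrangement. The choice $X=S^{c-1}$ gives homotopy spheres of codimension $c$. Later work \cite{KS,St} studies the same complexes.

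The known representations by actual spheres cover only special matroids. The $2$-pseudoarrangements of Bj\"orner and Ziegler \cite{BZ} are made from oriented matroids. The linear $c$-arrangements of Goresky and MacPherson \cite{GM} miss the V\'amos matroid for every $c$, by Ingleton's inequality \cite{In}, and it is undecidable which matroids they represent \cite{KY}. Finite projective planes cannot be realized by locally flat topological lines in $\mathbb{C}P^2$ \cite{AG,RS}.

Our main result, Theorem~\ref{thm:main}, replaces homotopy equivalence by homeomorphism for every matroid, and keeps the group action. For all $c$ divisible by a number depending on $M$, there are centrally symmetric subcomplexes
\[ Y_F\subseteq S^{cr-1},\qquad Y_F\cong S^{c(r-\rk F)-1},\qquad Y_F\cap Y_G=Y_{F\vee G}. \]
Every chain of these spheres can be straightened by an equivariant homeomorphism, and the spheres are linked as in a linear arrangement. The same holds for any finite group acting freely and linearly on a sphere. Engstr\"om's formula for the homotopy type of the union remains valid.

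Two more theorems explain the role of $c$. Without the group action, homeomorphic copies of the joins can be arranged explicitly for every $X$ of positive dimension (Theorem~\ref{thm:anyX}). In particular every matroid is represented by spheres of codimension two in $S^{2r-1}$. With a free involution, codimension $c$ is impossible for the binary projective geometry of rank $4c+2$ (Theorem~\ref{thm:no}). So the dependence of $c$ on $M$ in the main theorem cannot be removed. We do not determine the least possible $c$.

Section 2 contains the tools. In Section 3 the spheres are constructed as graphs of functions, by induction on the rank. The last section treats the binary projective geometries.

\section{Tools from matroid theory and topology}

We refer to \cite{Ox} for matroids, to \cite{tD} for equivariant obstruction theory, and to \cite{BCR} for semialgebraic sets. We use freely that such sets can be triangulated compatibly with finitely many subsets, and that Tietze extensions, partitions of unity and uniform approximations on compact sets can be taken semialgebraic. For a free action of a finite group these are made equivariant by passing to the quotient or by averaging.

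\subsection{The Dilworth truncation}

The corank of a flat $F$ in a matroid of rank $r$ is $\crk F=r-\rk F$. Let $M$ be a simple matroid of rank $r\geq2$ on $E$. Two-element subsets of $E$ are called \emph{edges}. The \emph{Dilworth truncation} \cite{Di,Ox} of $M$ is the matroid $N$ on $\binom E2$ in which a set of edges is independent if each of its nonempty subsets $T$ satisfies $|T|\leq\rk(\bigcup T)-1$.

\begin{lemma}\label{lem:dil}
If $I$ is independent in $M$ and $i\in I$, then the star $\{ie\mid e\in I\setminus i\}$ is independent in $N$. For nonempty $R\subseteq E$ we have $\rk_N\binom R2=\rk R-1$. The edges $ij$ and $jk$ span $ik$.
\end{lemma}

\begin{proof}
The first statement and the inequality $\rk_N\binom R2\leq\rk R-1$ follow from the definition. A star on a basis of $R$ gives equality. Either $\{i,j,k\}$ is independent, and $\{ij,jk\}$ is a star on it, or the three edges are parallel in $N$.
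\end{proof}

\subsection{Diagrams of spaces}

The following is Engstr\"om's computation of the homotopy type of the union, with the hypothesis that we will verify. The wedge is formed as in the wedge lemma of \cite{ZZ}.

\begin{lemma}\label{lem:union}
Let $Y_F$ be subcomplexes of a finite complex, indexed by the flats of $M$, with $Y_F\cap Y_G=Y_{F\vee G}$ and $Y_F\cong X^{\ast\crk F}$. Suppose that the inclusion of $\bigcup_{G>F}Y_G$ in $Y_F$ is null-homotopic whenever $\crk F\geq 2$. Then
\begin{equation}\label{eq:union}
\bigcup_{F>\hat0}Y_F\simeq\bigvee_{F>\hat0}\Big(X^{\ast\crk F}\ast\bigvee^{|\mu(\hat0,F)|}S^{\rk F-2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By homotopy extension, the identity of $Y_F$ is homotopic to a map that is constant on $\bigcup_{G>F}Y_G$. These maps form an equivalence from the diagram of inclusions to a diagram with constant maps. The projection, homotopy and wedge lemmas \cite{ZZ} identify the union with the wedge of the joins $Y_F\ast\Delta(\hat0,F)$. The order complex $\Delta(\hat0,F)$ of an open interval in a geometric lattice is homotopy equivalent to a wedge of $|\mu(\hat0,F)|$ spheres of dimension $\rk F-2$.
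\end{proof}

\subsection{Equivariant obstruction theory}

From now on $\Gamma$ is a finite group, and $W$ is an orthogonal representation of dimension $c$ such that $\Gamma$ acts freely on the unit sphere $S(W)$. Note that $S(W^k)=S(W)^{\ast k}$. \emph{Homogeneous} means positively homogeneous of degree one.

For a pair $(P,P_0)$ of finite free $\Gamma$-complexes, write $\cd(P,P_0)\leq q$ if the cohomology of $(P/\Gamma,P_0/\Gamma)$ vanishes above degree $q$ for all local coefficients. For $q\geq2$ this has two standard consequences.
\begin{itemize}
\item An equivariant section over $P_0$ of a $\Gamma$-bundle with $(q-1)$-connected fibre extends over $P$.
\item An equivariant map from $(P,P_0)$ to a $q$-connected pair of simply connected spaces is equivariantly homotopic, relative to $P_0$, to a map into the subspace.
\end{itemize}

The next lemma is a relative, equivariant form of the familiar argument that spherical fibrations have finite order under joins; compare \cite{At}. It is important that $m$ does not depend on $B$.

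\begin{lemma}[Power lemma]\label{lem:power}
Let $k,D\geq1$ and let $c>D$ be even. There is an $m$, depending only on $W$, $k$ and $D$, with the following property. Let $\xi$ be a real vector bundle of rank $k$ over a finite simplicial complex $B$ of dimension at most $D$, let $B_0$ be a subcomplex, and let
\[ \sigma_b:W^l\times W^k\to\Hom(\xi_b,W),\qquad b\in B_0, \]
be a continuous family of equivariant homogeneous maps. Suppose that each $\sigma_b$ has zero set $W^l\times0$ and maps its complement to $\Hom(\xi_b,W)\setminus0$ by a homotopy equivalence. Then the Cartesian powers $\sigma_b^m$ extend to a continuous family over $B$ of equivariant maps with zero set $(W^l\times0)^m$.
\end{lemma}

\begin{proof}
The conclusion depends only on the homotopy class of the family, so we contract $W^l$ and assume $l=0$. Since $c$ is even, the degree of $\sigma_b$ does not depend on a choice of basis in $\xi_b$. After squaring, all degrees are $1$. Use linear isomorphisms over the vertices outside $B_0$, and proceed by skeleta.

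Suppose that the $m'$-th power has been extended over the $q$-skeleton, $q<D$, and put $U=(W^{m'})^k$. The obstruction on a $(q+1)$-simplex lies in $\pi_q\mathcal G(U)$, where $\mathcal G(U)$ is the monoid of equivariant homogeneous self-maps of $U$ that vanish only at $0$ and have degree $1$. This monoid is connected, by the equivariant Hopf theorem \cite[II.4]{tD}.

Let $q\geq1$ and $d=\dim S(U)$. Up to homotopy, $\mathcal G(U)$ is a component of the space of sections of an $S^d$-bundle over $S(U)/\Gamma$. So $\pi_q\mathcal G(U)$ is filtered by subquotients of the groups $H^i(S(U)/\Gamma;\pi_{i+q}S^d)$. These are finite for $i+q\neq d$ because $d$ is odd, and for $i+q=d$ because $0<i<d$. Thus $\pi_q\mathcal G(U)$ has finite order, say $p$.

For $\alpha:S^q\to\mathcal G(U)$, the Cartesian power $\alpha^p$ is the pointwise composite of the $p$ maps $\mathrm{id}\times\dots\times\alpha\times\dots\times\mathrm{id}$. They are homotopic to each other, by conjugation with paths in $SO(p)$ acting on $U\otimes\R^p$. The class of $\alpha^p$ is therefore the image of $p[\alpha]=0$. Hence the $m'p$-th power extends over the $(q+1)$-skeleton.
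\end{proof}

The second lemma turns a nonlinear solution of a nonvanishing problem into a linear one. It is in the spirit of Haefliger's embedding theorem \cite{Ha}, and the proof uses the first stage of Vassiliev's resolution of a discriminant \cite{Va}.

\begin{lemma}[Linearization lemma]\label{lem:lin}
Let $\cL$ be a compact semialgebraic set of $k$-dimensional subspaces of $\R^\nu$, $k\geq1$, and let $\cC$ be a compact semialgebraic set of nonzero subspaces. Assume that $\dim\cL,\dim\cC\leq D$ and that $c\geq3D+4$ is even. Put
\begin{align*}
\cL_0&=\{L\in\cL\mid L\supseteq C\text{ for some }C\in\cC\},\\
O&=\{v\in\Hom(\R^\nu,W)\mid v|_C\neq0\text{ for all }C\in\cC\},\\
O'&=\{v\in O\mid v|_L\neq0\text{ for all }L\in\cL\}.
\end{align*}
Let $v:(P,P_0)\to(O,O')$ be equivariant, with $\cd(P,P_0)\leq kc$. Suppose that there is an equivariant nowhere zero section $s(x,L)\in\Hom(L,W)$ over $P\times\cL$ that equals $v(x)|_L$ on $P\times\cL_0\cup P_0\times\cL$. Then $v$ is equivariantly homotopic in $O$, relative to $P_0$, to a map into $O'$.
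\end{lemma}

\begin{proof}
Approximate $s(x,L)-v(x)|_L$, using a partition of unity on $P$ and averaging over $\Gamma$. This gives a finite-dimensional invariant space $\cE$ of continuous semialgebraic sections over $\cL$ that vanish on $\cL_0$, and an equivariant map $e:P\to\cE$ that vanishes on $P_0$, such that $(v,e)$ takes values in
\[ \Psi=\{(v,e)\in O\times\cE\mid v|_L+e(L)\neq0\text{ for all }L\in\cL\}. \]
Both $\Psi$ and $O'=O'\times0$ are simply connected, being complements in vector spaces of closed semialgebraic sets of codimension at least $c-D\geq3$. It suffices to show that $(\Psi,O')$ is $kc$-connected, since we can then deform $(v,e)$ into $O'$ and project the homotopy to $O$.

Let $H=\Hom(\R^\nu,W)\times\cE$, $d=\dim H$, $\Omega=O\times\cE$ and $Z=\Omega\setminus\Psi$. Define
\[ \widehat Z=\{(v,e,L)\in H\times(\cL\setminus\cL_0)\mid v|_L+e(L)=0\},\qquad \widetilde Z=\widehat Z\cap(\Omega\times\cL). \]
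The bundle $\Hom(L,W)$ is oriented because $c$ is even. Hence $\widehat Z$ is an oriented vector bundle of rank $d-kc$ over $\cL\setminus\cL_0$. The section $v|_L+e(L)$ has no zeros on $\Omega\times\cL_0$, so the projection $\widetilde Z\to Z$ is proper and onto. Consider
\[ H_q(\Omega,\Psi)\cong H^{d-q}_{\mathrm{cpt}}(Z)\to H^{d-q}_{\mathrm{cpt}}(\widetilde Z)\to H^{d-q}_{\mathrm{cpt}}(\widehat Z)\cong H^{kc-q}(\cL,\cL_0), \]
where the maps are Alexander duality, pullback, extension by zero, and integration over the fibre.

If $L\neq L'$ are in $\cL$, then $\dim(L+L')\geq k+1$. If $L\in\cL\setminus\cL_0$ and $C\in\cC$, then $\dim(L+C)\geq k+1$. Prescribing $v$ on such a sum imposes at least $(k+1)c$ linear conditions. So both $\widehat Z\setminus\widetilde Z$ and the closure of the set of points of $Z$ with more than one preimage have dimension at most $d-(k+1)c+2D$. The preimage of that closure has dimension at most $d-(k+1)c+3D$, and away from it $\widetilde Z\to Z$ is a homeomorphism. Thus the two middle arrows are isomorphisms for $q\leq(k+1)c-3D-2$, and in particular for $q\leq kc+2$.

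Up to sign, the composite is the slant product with the class in $H^{kc}((\Omega,\Psi)\times(\cL,\cL_0))$ obtained by pulling back the Thom class along the section $v|_L+e(L)$. It is therefore compatible with the same construction for $\cE=0$. It follows that $H_q(O,O')\to H_q(\Omega,\Psi)$ is an isomorphism for $q\leq kc+2$. Since $O\simeq\Omega$, the map $H_q(O')\to H_q(\Psi)$ is an isomorphism for $q\leq kc+1$. Now apply the relative Hurewicz theorem.
\end{proof}

\section{Representations of a matroid by spheres}

In this section we define the arrangements, and build them from the arrangement of the Dilworth truncation. Most of the work goes into Proposition~\ref{prop:field}.

\begin{definition}
A \emph{genuine $X$-arrangement} of a matroid of rank $r$ is a triangulation of $Y_{\hat0}=X^{\ast r}$ with a subcomplex $Y_F$ for each flat $F$, such that $Y_F$ is homeomorphic to $X^{\ast\crk F}$ and $Y_F\cap Y_G=Y_{F\vee G}$. It is \emph{invariant} under a group acting on $X$ if the diagonal action preserves the triangulation and every $Y_F$.
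\end{definition}

These are the axioms of an $X$-arrangement in \cite{En}, with homeomorphisms in place of homotopy equivalences. Invariance is the fourth axiom there, for the given action. For the induction we also need equations for the cones over the spheres. A map is \emph{conical} if it is continuous, semialgebraic, equivariant and homogeneous.

\begin{definition}
A \emph{$W$-model} of a matroid $M$ of rank $r$ on $E$ consists of conical maps $h_e:V=W^r\to W$, $e\in E$, such that the sets $V_R=\bigcap_{e\in R}h_e^{-1}(0)$ satisfy:
\begin{itemize}
\item[1.] $V_R=V_{\cl R}$ for all $R\subseteq E$.
\item[2.] If $F$ is a flat of corank $k$, then $V_F$ is the graph of a continuous map $W^k\to W^{r-k}$.
\item[3.] If $F$ is a flat and $I\neq\emptyset$ is independent in $M/F$, then
$(h_e)_{e\in I}:V_F\setminus V_{F\cup I}\to W^I\setminus0$ is a homotopy equivalence.
\end{itemize}
\end{definition}

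The Cartesian powers $h_e^m$ form a $W^m$-model; for condition 3, use that a product of equivalences of open pairs is an equivalence. We call this \emph{passing to a power}.

Every chain of flats can be straightened. Refine it to a maximal chain, and let $g_k:W^k\to W$ give coordinate number $k+1$ of its graph of corank $k$. Then
\begin{equation}\label{eq:straight}
(x_1,\dots,x_r)\mapsto\big(x_1,\;x_2-g_1(x_1),\;\dots,\;x_r-g_{r-1}(x_1,\dots,x_{r-1})\big)
\end{equation}
is a conical homeomorphism that takes each $V_F$ of the chain to $W^{\crk F}\times0$.

Until Theorem~\ref{thm:main}, let $M$ be a simple matroid of rank $r\geq2$ on $E=\{1,\dots,n\}$, and assume that its Dilworth truncation $N$ has a $W$-model $(h_a)$ on $V=W^{r-1}$. Put $D=n^3$. By passing to a power, assume that $c$ is even and $c\geq3D+4$. For $R\subseteq E$ write $V[R]=V_{\binom R2}$. By Lemma~\ref{lem:dil}, each $x\in V$ determines a partition $\lambda(x)$ of $E$, in which $i\neq j$ share a block exactly when $x\in V_{ij}$. If $x'$ is near $x$, then $\lambda(x')$ refines $\lambda(x)$.

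We look for maps $f_1,\dots,f_n:V\to W$ such that $f_i=f_j$ exactly on $V_{ij}$. Their graphs will represent $M$. We first choose approximate directions for the differences $f_i-f_j$, and the next definition describes the choices to avoid.

Let $\pi$ be a partition of a subset of $E$ into $k+1\geq2$ blocks, and let $A_\pi$ be the set of edges between different blocks. For a union of blocks $B$, define $\delta_B\in\R^{A_\pi}$ by $\delta_B(ij)=\one_B(i)-\one_B(j)$ for $i<j$. These vectors span a space $\Lambda_\pi$ of dimension $k$. Let $\cL_\pi$ be the closure in the Grassmannian of
\[ \{\omega\Lambda_\pi\mid\omega\in\R_{>0}^{A_\pi}\}, \]
where the multiplication is coordinatewise. This is the nonnegative part of a torus orbit closure, as in \cite{GGMS}. A system $v=(v_a)$ of vectors in $W$, indexed by a set of edges containing $A_\pi$, defines a linear map $v:\R^{A_\pi}\to W$.

\begin{definition}
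The system $v$ is \emph{$\pi$-admissible} if $v|_L\neq0$ for all $L\in\cL_\pi$. A \emph{$\pi$-stress} of $v$ is a nonzero $\omega\in\R_{\geq0}^{A_\pi}$ with $v(\omega\delta_B)=0$ for all blocks $B$.
\end{definition}

By compactness, admissibility and the absence of stresses are open conditions.

\begin{lemma}\label{lem:stress}
For partitions with at least two blocks the following holds.
\begin{itemize}
\item[(a)] If $\pi$ refines $\pi'$, then every $\pi'$-admissible system is $\pi$-admissible.
\item[(b)] A system with no $\pi$-stress is $\pi|_R$-admissible for every subset $R$ that meets at least two blocks.
\item[(c)] Let $U_a\subseteq W$ be nonempty sets such that all systems in $\prod_aU_a$ are $\pi$-admissible. Then there is a coarsening $\pi'$ of $\pi$, with at least two blocks, such that no system in $\prod_aU_a$ has a $\pi'$-stress. Among these coarsenings there is a finest one.
\end{itemize}
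\end{lemma}

\begin{proof}
(a) Since $\Lambda_{\pi'}\subseteq\Lambda_\pi$, every member of $\cL_\pi$ contains a member of $\cL_{\pi'}$.

(b) Suppose that $v$ vanishes on $L=\lim\omega_i\Lambda_{\pi|_R}$. We may assume that the $\omega_i$ are unit vectors converging to some $\omega$. All $\omega\delta_B$ lie in $L$, so $\omega$, extended by zero, is a $\pi$-stress.

(c) Suppose that no such coarsening exists, and put $\pi_0=\pi$. Given $\pi_{i-1}$, choose a $\pi_{i-1}$-stress $\omega_i$ of some system, and obtain $\pi_i$ by merging blocks joined by edges in its support. Stop when $\pi_p$ has one block. The supports are disjoint, so a single system $v\in\prod_aU_a$ has all these stresses. Put $\omega(\varepsilon)=\sum_i\varepsilon^i\omega_i+\varepsilon^{p+1}\one$. For a block $B$ of $\pi_{i-1}$,
\[ \varepsilon^{-i}\omega(\varepsilon)\delta_B\to\omega_i\delta_B\quad\text{as }\varepsilon\to0. \]
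For fixed $i$ these limits span a space of dimension $|\pi_{i-1}|-|\pi_i|$, and for different $i$ they have disjoint supports. So together they span a space of dimension $|\pi|-1$, which must be $\lim\omega(\varepsilon)\Lambda_\pi\in\cL_\pi$. But $v$ vanishes on it, a contradiction. Finally, a stress for the common refinement of $\pi'$ and $\pi''$ restricts to a stress for at least one of them. Hence the coarsenings in question are closed under common refinement.
\end{proof}

\begin{definition}
A \emph{direction field} on $J\subseteq E$ consists of conical maps $u_a:V\to W$, $a\in\binom J2$, such that $u_a=0$ on $V_a$, and $u(x)$ is $\lambda(x)|_R$-admissible for all $R\subseteq J$ and $x\notin V[R]$.
\end{definition}

The case $R=a$ says that the zero set of $u_a$ is exactly $V_a$. The Cartesian power of a direction field is a direction field for the power of the model, by Lemma~\ref{lem:stress}(a), because $\lambda(x_1,\dots,x_m)$ is the common refinement of the $\lambda(x_i)$.

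\begin{lemma}\label{lem:integrate}
For a direction field $u$ on $E$ there are conical maps $f_i:V\to W$ such that, for $i<j$, we have $f_i=f_j$ on $V_{ij}$ and $\langle f_i-f_j,u_{ij}\rangle>0$ outside $V_{ij}$.
\end{lemma}

\begin{proof}
We construct such maps $(f^R_i)_{i\in R}$ on $S(V)$ by induction on $R\subseteq E$, starting with zero maps for $|R|=1$. For a partition $\pi$ of $R$ with at least two blocks, let $U_\pi\subseteq S(V)$ be the open set where $u(x)$ has no $\pi$-stress. It misses $V_a$ for $a\in A_\pi$. By Lemma~\ref{lem:stress}(c) these sets cover $S(V)\setminus V[R]$.

For $x\in U_\pi$, Gordan's theorem of the alternative gives $y\in W^R$, constant on blocks, with $\langle y_i-y_j,u_{ij}(x)\rangle\geq1$ for all edges $ij\in A_\pi$, $i<j$. Let $y(x)$ be the solution of least norm. It is equivariant and semialgebraic, and it is continuous because the inequalities can be satisfied strictly. For a small constant $\varepsilon>0$ the maps $y_i+\varepsilon f_i^B$, where $B$ is the block of $i$, satisfy the requirements on $U_\pi$.

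At each point the requirements define a convex cone. So a partition of unity gives a solution $f$ on $S(V)\setminus V[R]$. Multiply it by $\dist(x,V[R])/(1+|f(x)|)$, extend it by zero to $S(V)$, and then homogeneously to $V$.
\end{proof}

To find a direction field on $E$, we construct direction fields on all subsets together with homotopies between them. This organization is borrowed from embedding calculus \cite{GW}. For $J\subseteq E$, let $Q^J$ be the face of $[0,1]^E$ of points supported in $J$. For $t\in[0,1]^E$ put $R(t)=\{i\mid t_i=1\}$. A \emph{family} over a union of such faces consists of maps $u_a(x,t)$, defined when $a\subseteq R(t)$ and jointly continuous and semialgebraic, such that each $u(\cdot,t)$ is a direction field on $R(t)$. Homotopies of families are also required to be semialgebraic.

For the next two lemmas fix $J$ with $|J|\geq3$, and put
\[ T=\bigcup_{J'\subsetneq J}Q^{J'},\qquad T_a=\{t\in T\mid a\subseteq R(t)\}. \]
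A family over $T$ is \emph{decoupled at} $x\notin V[J]$ if the system $(u_a(x,t_a))_a$ is $\lambda(x)|_J$-admissible for all independent choices of $t_a\in T_a$. By Lemma~\ref{lem:stress}(a) this is an open condition on $x$. The family is \emph{decoupled} if it holds at all $x\notin V[J]$.

\begin{lemma}\label{lem:extend}
A family over $T$ that is homotopic to a decoupled family extends over $Q^J$.
\end{lemma}

\begin{proof}
First let $u$ be decoupled. For $x\notin V[J]$, let $\pi(x)$ be the finest coarsening of $\lambda(x)|_J$ given by Lemma~\ref{lem:stress}(c) for the sets $U_a=u_a(x,T_a)$. For $x'$ near $x$, the partition $\pi(x')$ refines $\pi(x)$. Hence
\[ Z_{ij}=V[J]\cup\{x\notin V[J]\mid i\text{ and }j\text{ share a block of }\pi(x)\} \]
is a closed invariant semialgebraic cone. Let $d_x$ be the shortest path pseudometric on $J$ for the edge lengths $\dist(x,Z_{ij})/|x|$. It is continuous in $x\notin V[J]$ and vanishes exactly within the blocks of $\pi(x)$.

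For $t\in Q^J$ and $a=ij\subseteq R(t)$, define $z\in\R_{\geq0}^J$ by
\[ z_i=z_j=0,\qquad z_l=1-t_l+d_x(l,i)+d_x(l,j)\quad\text{for }l\in J\setminus a. \]
Then $z\neq0$, since $|J|\geq3$ and $\pi(x)$ has at least two blocks. Also $z_l=0$ implies $t_l=1$. Therefore
\[ \rho_a(x,t)=t-\Big(\min_{z_l>0}t_l/z_l\Big)z \]
is continuous, lies in $T_a$, and equals $t$ for $t\in T$. Extend the family by $u_a(x,\rho_a(x,t))$, and by zero for $x\in V[J]$. This is continuous because $u_a$ vanishes on $V[J]\times T_a$.

Let $R\subseteq R(t)$ and $x\notin V[R]$. If $R$ meets two blocks of $\pi(x)$, the new system is $\lambda(x)|_R$-admissible by Lemma~\ref{lem:stress}(b) and (a). If $R$ lies in a block $B$, then $z_l=1-t_l+2d_x(l,B)$ for every $l\in J$ and every edge $a\subseteq R$. So all these edges use the same parameter $\rho\in T$, and $R\subseteq R(\rho)$. Admissibility then comes from the given family.

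Now let $u^\tau$, $0\leq\tau\leq1$, be a homotopy with $u^1$ decoupled, and extend $u^1$ as above. With $\kappa=\min_{l\in J}t_l$, extend $u^0$ by
\[ u^{2\kappa}\Big(x,\frac{t-\kappa\one_J}{1-\kappa}\Big)\ \text{ if }\kappa\leq\tfrac12,\qquad u^1(x,2t-\one_J)\ \text{ if }\kappa\geq\tfrac12. \]
Both substitutions preserve $R(t)$.
\end{proof}

\begin{lemma}\label{lem:decouple}
Let $u$ be a family over $T$ such that each $u_a(\cdot,t)$ is homotopic to $h_a$ through maps with zero set $V_a$. After passing to a power, $u$ is homotopic to a decoupled family.
\end{lemma}

\begin{proof}
Consider the partitions $\pi$ of $J$ with at least two blocks whose edges within blocks form a flat of $N|\binom J2$. Every $\lambda(x)|_J$ with $x\notin V[J]$ is among them. Put $V[\pi]=\bigcap_{B\in\pi}V[B]$. We treat these partitions one at a time, coarser ones first, and make the family decoupled on $V[\pi]\setminus V[J]$. By Lemma~\ref{lem:stress}(a) this property survives passing to a power. The hypothesis on $u$ survives powers and homotopies.

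Let $\pi$ be the next partition. Let $k+1$ be its number of blocks, put $A=A_\pi$, and let $p$ be the corank of its flat in $N|\binom J2$. By Lemma~\ref{lem:dil}, $1\leq p\leq k$. If $p=k$, we begin by passing to the power $m=m(W,k,D)$ of Lemma~\ref{lem:power}. We keep the names $V$, $W$, $c$ and $u$.

\emph{Step 1: Reduction to a compact set.}
Triangulate $S(V)$ equivariantly and compatibly with all $V_a$, so that $S(V)\cap V[J]$ is a full subcomplex. Let $\Sigma$ be the set where the barycentric coordinates of the vertices in $V[J]$ sum to at most $1/2$. Moving along join lines is a deformation retraction of $S(V)\setminus V[J]$ onto $\Sigma$ that preserves $\lambda$. Call the retraction $\varrho$. By first rescaling and then moving along these lines, $u$ is homotopic to the family given on $S(V)$ by $\dist(x,V[J])\,u(\varrho(x),t)$. Through this formula it is enough to deform $u$ on $\Sigma$.

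Put $\Sigma_\pi=\Sigma\cap V[\pi]$. By \eqref{eq:straight} it is equivariantly homotopy equivalent to $S(W^p)$. Let $\partial$ be the union of the $\Sigma_{\pi'}$ with $\pi'$ strictly coarser than $\pi$. Choose an invariant regular neighbourhood $\cN$ of $\partial$ in $\Sigma_\pi$ on which $u$ is decoupled. Let $P$ be the closure of $\Sigma_\pi\setminus\cN$, and $P_0=P\cap\cN$. By the projection lemma, $\partial/\Gamma$ is a homotopy colimit of spaces equivalent to $S(W^{p'})/\Gamma$ with $p'<p$, over a poset of length less than $n$. Hence
\begin{equation}\label{eq:cd}
\cd(\cN,\emptyset)\leq(p-1)c+n,\qquad\cd(\Sigma_\pi,\cN)\leq pc,\qquad\cd(P,P_0)\leq pc.
\end{equation}

\emph{Step 2: Reduction to linear maps.}
In the Banach space $\prod_{a\in A}C(T_a,W)$, let $\cO$ be the set of $w$ such that $(w_a(t))_a$ is $\pi|_R$-admissible whenever $t\in T$ and $R\subseteq R(t)$ meets at least two blocks. Let $\cO'\subseteq\cO$ be the set where, in addition, $(w_a(t_a))_a$ is $\pi$-admissible for all $\mathbf t=(t_a)\in\prod_{a\in A}T_a$. Both sets are open, and $w(x)=(u_a(x,\cdot))_{a\in A}$ defines a map $(P,P_0)\to(\cO,\cO')$. We will deform it into $\cO'$.

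Triangulate the $T_a$ so finely that the straight line from $w$ to its piecewise linear interpolation $\bar w$ is a homotopy of maps $(P,P_0)\to(\cO,\cO')$. Let $\R^\nu$ have the disjoint union of the vertex sets of the $T_a$ as a basis. The piecewise linear elements of the Banach space then form $\Hom(\R^\nu,W)$. Let $\iota_{\mathbf t}:\R^A\to\R^\nu$ send the basis vector $a$ to the barycentric coordinates of $t_a$. Write $\iota_t$ for the corresponding map on the span of the edges $a\subseteq R(t)$ of $A$, with all $t_a=t$. Define
\begin{align*}
\cL&=\{\iota_{\mathbf t}(L)\mid\textstyle\mathbf t\in\prod_aT_a,\ L\in\cL_\pi\},\\
\cC&=\{\iota_t(L)\mid t\in T,\ R\subseteq R(t)\text{ meets at least two blocks},\ L\in\cL_{\pi|_R}\}.
\end{align*}
These sets are compact and semialgebraic, and their dimensions are at most $D$ however fine the triangulations are. The sets $O$ and $O'$ of Lemma~\ref{lem:lin} consist of the piecewise linear elements of $\cO$ and $\cO'$.

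For $x\in V[\pi]$ and $L\in\cL$ define $\sigma(x,L)\in\Hom(L,W)$ by
\[ \sigma(x,L)(\iota_{\mathbf t}\ell)=\sum_{a\in A}\ell_a\,u_a(x,t_a). \]
The vector $\iota_{\mathbf t}\ell$ determines each $\ell_a$, and it determines $t_a$ when $\ell_a\neq0$. So $\sigma$ is well defined, and it is continuous because $\cL$ is a quotient of the compact space $\prod_aT_a\times\cL_\pi$. It is nonzero if $u$ is decoupled at $x$, and also if $\lambda(x)|_J=\pi$ and $L\in\cL_0$. Thus $\sigma$ has no zeros on
\[ \cN\times\cL\ \cup\ \Sigma_\pi\times\cL_0. \]

\emph{Step 3: The restriction of $\sigma$ to this set has an equivariant extension without zeros to $\Sigma_\pi\times\cL$.}
The fibre $\Hom(L,W)\setminus0$ is $(kc-2)$-connected. If $p<k$, the claim follows from \eqref{eq:cd}, since $pc+D\leq kc-1$.

Let $p=k$. Then $\sigma$ is the $m$-th power of the section $\sigma'$ defined by the same formula before we passed to the power. In this paragraph $V$, $W$ and $u$ refer to that earlier stage. For $L\in\cL_0$, the zero set of $\sigma'(\cdot,L)$ in $V[\pi]$ is $V[J]$, for the reasons just given. We check that $\sigma'(\cdot,L)$ is a homotopy equivalence on $V[\pi]\setminus V[J]$. The group $\R_{>0}^A$ acts on $\R^\nu$ by scaling the summands. It preserves $\cL$ and $\cC$, and hence the closed set $\cL_0$. Following a generic one-parameter subgroup to its limit, we join $L$ within $\cL_0$ to a subspace $\iota_{\mathbf t}(\R^I)$, where $I\subseteq A$ and $|I|=k$. There our map is $(u_a(\cdot,t_a))_{a\in I}$. Its zero set in $V[\pi]$ is $V[J]$, so $I$ and the edges within blocks span $\binom J2$ in $N$. As $|I|=p$, the set $I$ is independent after contracting those edges. By the hypothesis on $u$ and condition 3 for a model, the map is a homotopy equivalence. By \eqref{eq:straight}, the pair $(V[\pi],V[J])$ has the form $(W^l\times W^k,W^l\times0)$. So Lemma~\ref{lem:power} applies to the tautological bundle over $(\cL,\cL_0)$.

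We obtain an equivariant nowhere zero section on $\Sigma_\pi\times\cL$ that equals $\sigma$ on $\Sigma_\pi\times\cL_0$. Over $\cN\times\cL$ it is homotopic to $\sigma$ through such sections, relative to $\cN\times\cL_0$, by \eqref{eq:cd} and the inequality $(k-1)c+n+D+1\leq kc-1$. Homotopy extension proves the claim.

\emph{Step 4: Deforming the family.}
Restrict the section of Step 3 to $P\times\cL$, and use homotopy extension along the straight line from $w$ to $\bar w$. This gives the section that Lemma~\ref{lem:lin} requires for $\bar w$. So $\bar w$, and hence $w$, is homotopic as a map of pairs to a map into $\cO'$. Consequently there is an equivariant homotopy $w+\eta_\tau:P\to\cO$, fixed on $P_0$, with $\eta_0=0$ and ending in $\cO'$. As $\cO$ and $\cO'$ are open, we may take $\eta$ semialgebraic in $(x,t,\tau)$. Extend it by zero over $\cN$, and then over $\Sigma$, keeping $\eta_0=0$.

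Choose an invariant neighbourhood $U$ of $P$ in $\Sigma$ on which $\lambda(x)|_J$ refines $\pi$ and $w(x)+\eta_\tau(x)\in\cO$ for all $\tau$. Let $\chi:\Sigma\to[0,1]$ be an invariant semialgebraic cutoff function, supported in $U$ and equal to $1$ on $P$. Replace $(u_a)_{a\in A}$ by $w(x)+\eta_{\tau\chi(x)}(x)$, and leave the other $u_a$ unchanged.

This is a homotopy of families. Indeed, $U$ misses $V_a$ for $a\in A$. The conditions for sets $R$ inside a block of $\pi$ are untouched. For the other $R$ they hold on $U$ by the definition of $\cO$ and Lemma~\ref{lem:stress}(a). At $\tau=1$ the family is decoupled on $\Sigma_\pi$. No partition $\pi'$ treated earlier refines $\pi$, so $U$ misses $\Sigma_{\pi'}$ and the family remains decoupled there.
\end{proof}

\begin{proposition}\label{prop:field}
After passing to a power, there is a direction field $u$ on $E$ such that each $u_a$ is homotopic to $h_a$ through maps with zero set $V_a$.
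\end{proposition}

\begin{proof}
Setting $u_a(\cdot,\one_a)=h_a$ defines a family over the faces $Q^J$ with $|J|\leq2$. In any extension of it, the segment from $\one_a$ to $t$ gives a homotopy from $h_a$ to $u_a(\cdot,t)$ with zero set $V_a$. Add the remaining faces in order of size by Lemmas~\ref{lem:decouple} and~\ref{lem:extend}, applying each power to everything built so far. Finally evaluate at $t=\one_E$.
\end{proof}

\begin{theorem}[The Sphere Representation Theorem]\label{thm:main}
Let $M$ be a matroid of rank $r\geq 1$, and let the finite group $\Gamma$ act orthogonally and freely on a sphere $S(W)$. There is an $m_0$ such that for every positive multiple $m$ of $m_0$ and $X=S(W^m)$, the matroid $M$ has a $\Gamma$-invariant genuine $X$-arrangement $(Y_F)$ on the sphere $Y=X^{\ast r}$. Moreover:
\begin{itemize}
\item[1.] For every chain of flats, an equivariant homeomorphism of $Y$ takes each $Y_F$ in the chain to the coordinate sphere $X^{\ast\crk F}$.
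\item[2.] If $e$ is an atom and $e\not\leq F$, then $Y_F\setminus Y_e\to Y\setminus Y_e$ is a homotopy equivalence. In particular, $Y_e$ and $Y_F$ have linking number $\pm1$ if $r\geq 2$ and $F$ is a coatom.
\item[3.] The union of the arrangement has the homotopy type \eqref{eq:union}.
\end{itemize}
\end{theorem}

\begin{proof}
We show by induction on $r$ that $M$ has a $W^{m_0}$-model for some $m_0$. Loops can be given the zero map and parallel elements the same map, so let $M$ be simple. For $r=1$ use the identity of $W$.

For $r\geq2$ the Dilworth truncation $N$ has rank $r-1$. After replacing $W$ by a power, we have a model $(h_a)$ of $N$ on $V$, a direction field $u$ from Proposition~\ref{prop:field}, and maps $f_i$ from Lemma~\ref{lem:integrate}. On $V'=V\times W$ define
\[ h'_e(x,y)=y-f_e(x). \]
For $i\in R\subseteq E$, the set $V'_R$ is the graph of $f_i$ over $V[R]$. By Lemma~\ref{lem:dil}, $V[R]=V[\cl R]$, and this set is a graph over $W^{r-\rk R}$. This proves conditions 1 and 2 for a model.

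For condition 3, first let $F$ contain an element $i$. Identify $V'_F$ with $V[F]$. Our map is then $(f_i-f_e)_{e\in I}$. The straight line from $f_i-f_e$ to $\pm u_{ie}$ preserves the zero set, and so does the homotopy from there to $\pm h_{ie}$. Lemma~\ref{lem:dil}, applied to the union of $I$ and a basis of $F$ containing $i$, shows that the edges $ie$ with $e\in I$ are independent in $N/\binom F2$. Now apply condition 3 for $N$. If $F=\emptyset$, pick $i\in I$, use $y-f_i(x)$ as the last coordinate of $V'$, and subtract $h'_i$ from the other components. The map becomes the product of the identity of $W$ and $(f_i-f_e)_{e\in I\setminus i}$, and the same argument applies. This completes the induction.

Passing to powers gives a $W^m$-model for every multiple $m$ of $m_0$. Let $Y_F$ be the intersection of its cone $V_F$ with the unit sphere, and choose an invariant triangulation compatible with these semialgebraic sets. Condition 1 gives $Y_F\cap Y_G=Y_{F\vee G}$. The map \eqref{eq:straight} followed by radial projection gives statement 1, and with it $Y_F\cong X^{\ast\crk F}$. Statement 2 holds because $h_e$ is a homotopy equivalence from both spaces to $W^m\setminus0$. Finally, $\bigcup_{G>F}Y_G$ is a proper subset of the sphere $Y_F$, so Lemma~\ref{lem:union} gives statement 3.
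\end{proof}

The centrally symmetric case is $\Gamma=\{\pm1\}$ acting on $W=\R$. Without a group action the spheres need not be linked, and there is a much easier construction.

\begin{theorem}\label{thm:anyX}
Let $X$ be a finite regular CW complex of positive dimension. Every matroid has a genuine $X$-arrangement whose union has the homotopy type \eqref{eq:union}.
\end{theorem}

\begin{proof}
Realize $X^{\ast r}$ as a polyhedron, with $X^{\ast k}$ the join of the first $k$ factors. Choose distinct points $w_F\in X$, one for each flat. Put $Y_{\hat1}=\emptyset$ and $Y_{\hat0}=X^{\ast r}$. For $F$ of corank $k$ with $0<k<r$, define $Y_F\subseteq X^{\ast k}\ast X$ recursively by
\[ U_F=\bigcup_{G>F}Y_G\subseteq X^{\ast k},\qquad\varphi_F(x)=\min\{\tfrac12,\dist(x,U_F)\}, \]
\[ Y_F=\{(1-\varphi_F(x))\,x+\varphi_F(x)\,w_F\mid x\in X^{\ast k}\}. \]
Then $Y_F\cong X^{\ast k}$ and $Y_F\cap X^{\ast k}=U_F$. The sets are semialgebraic, so they are subcomplexes of a triangulation.

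The intersection formula is clear for comparable flats. Let $F$ and $G$ be incomparable, with $k=\crk F\geq\crk G$. Then $Y_F\cap Y_G\subseteq X^{\ast k}$, either because $\crk G<k$ or because $w_F\neq w_G$. By induction on the sum of the coranks,
\[ Y_F\cap Y_G=U_F\cap Y_G=\bigcup_{F'>F}Y_{F'\vee G}=Y_{F\vee G}. \]
Under $Y_F\cong X^{\ast k}$, the inclusion of $U_F$ in $Y_F$ becomes its inclusion in $X^{\ast k}$. Points of $U_F$ have weight at most $1/2$ on the last factor. So for $k\geq2$ this inclusion deforms into $X^{\ast(k-1)}$, and it is null-homotopic. The same holds for $F=\hat0$, and Lemma~\ref{lem:union} applies.
\end{proof}

\section{An explicit example: Binary projective geometries}

The flats of the binary projective geometry of rank $r$ are the subspaces of $\F_2^r$; rank three gives the Fano matroid. These matroids show that the fixed codimension of Theorem~\ref{thm:anyX} cannot be combined with the symmetry of Theorem~\ref{thm:main}, even for a nonlinear involution. The proof uses the ideal-valued index of Fadell and Husseini \cite{FH}.

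\begin{theorem}\label{thm:no}
Let $c\geq1$. No genuine $S^{c-1}$-arrangement of the binary projective geometry of rank $4c+2$ admits a free simplicial involution that preserves every $Y_F$.
\end{theorem}

\begin{proof}
Suppose that $\gamma$ is such an involution of $Y=Y_{\hat0}$. All cohomology has coefficients in $\F_2$.

For flats $A\subset B$ with $\dim B/A=p\geq1$, the space $Y_A\setminus Y_B$ has the cohomology of $S^{pc-1}$, by Alexander duality in the sphere $Y_A$. If $A\subseteq A'$, $B'=B+A'$ and $\dim B'/A'=p$, then
\begin{equation}\label{eq:persp}
Y_{A'}\setminus Y_{B'}\subseteq Y_A\setminus Y_B.
\end{equation}
This inclusion is an isomorphism in cohomology. Indeed, by the Gysin sequence both orbit spaces have cohomology $\F_2[\alpha]/(\alpha^{pc})$, where $\alpha$ classifies the double cover, and the five lemma applies.

Suppose that flats $A_\sigma\subset B_\sigma$ are assigned to the nonempty faces of a simplicial complex $K$, so that each inclusion $\sigma\subseteq\sigma'$ gives a pair as in \eqref{eq:persp}. Put
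\[ Z(A,B)=\bigcup_\sigma\sigma\times(Y_{A_\sigma}\setminus Y_{B_\sigma})=\Big(\bigcup_\sigma\sigma\times Y_{A_\sigma}\Big)\setminus\Big(\bigcup_\sigma\sigma\times Y_{B_\sigma}\Big). \]
The skeleta of $K$ give a spectral sequence from $H^*(K;H^*(S^{pc-1}))$ to $H^*(Z(A,B))$.

Let $a_i$, $i\in\{\pm1,\dots,\pm(2c+1)\}$, be a basis of $\F_2^{4c+2}$. Let $\Delta$ be the simplex on the indices, and let $K\cong S^{2c}$ be the subcomplex of faces containing no pair $\{i,-i\}$. The map $\tau:i\mapsto-i$ acts on $K$, and $G=\langle\tau\rangle\times\langle\gamma\rangle$ acts on $K\times Y$. For a face $\sigma$ of $\Delta$, let $P_\sigma$ be the span of the $a_i$ with $i\in\sigma$, and let $P^0_\sigma$ be its subspace of vectors of even weight. For a face $\sigma$ of $K$ put
\[ A_\sigma=P^0_\sigma+P^0_{-\sigma},\qquad B_\sigma=P_\sigma+P_{-\sigma},\qquad C_\sigma=P^0_{\sigma\cup-\sigma}. \]
Then $A_\sigma\subset C_\sigma\subset B_\sigma$, with steps of dimension one.

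Consider the $G$-space $Z=Z(A,B)$ over $K$. Its reduced cohomology vanishes below degree $2c-1$ and has dimension at most one in that degree. By the spectral sequence of the Borel construction, the kernel of
\begin{equation}\label{eq:index}
H^{2c}(BG)\to H^{2c}_G(Z)
\end{equation}
has at most one nonzero element. We will find two.

Let $\alpha\in H^1(BG)$ be the character with $\alpha(\gamma)=1$ and $\alpha(\tau)=0$. The closed subset $Z(C,B)$ of $Z$ contains $K\times(Y_{P^0_\Delta}\setminus Y_{P_\Delta})$. This inclusion is a cohomology isomorphism by \eqref{eq:persp}, and $\tau$ acts trivially on the second factor. So $\alpha^c$ vanishes in $H^*_G(Z(C,B))$.

For the complement $Z(A,C)$, put $b_i=a_i+a_{-i}=b_{-i}$. Let $C'_\sigma$ be spanned by the $b_i$, and $A'_\sigma$ by the $b_i+b_j$, for $i,j\in\sigma$. Then $A'_\sigma\subseteq A_\sigma$ and $C_\sigma=C'_\sigma+A_\sigma$. We get equivariant cohomology isomorphisms
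\[ Z(A,C)\subseteq Z(A',C')\supseteq K\times(Y_{A'_\Delta}\setminus Y_{C'_\Delta}), \]
so $\alpha^c$ vanishes on $Z(A,C)$ as well. Since $Z(C,B)$ is an equivariant deformation retract of a neighbourhood, $\alpha^{2c}$ is in the kernel of \eqref{eq:index}.

Next, $Z$ is the union of the open sets $Z^+=Z(A,A+P)$ and $\tau Z^+$. The set $Z^+$ lies in the space $S=Z(P^0,P)$ formed over the whole simplex $\Delta$, and $S$ has the cohomology of $S^{c-1}$. Take a $\gamma$-invariant partition of unity $\varphi,\varphi\circ\tau$ subordinate to this cover. Then
\[ z\mapsto\varphi(z)\,z+\varphi(\tau z)\,\tau z \]
is a $G$-map from $Z$ to the join $S\ast S$, on which $\gamma$ acts diagonally and $\tau$ exchanges the factors. The join has the cohomology of $S^{2c-1}$. Its Euler class $e\in H^{2c}(BG)$ vanishes in $H^*_G(S\ast S)$, so it is in the kernel of \eqref{eq:index}.

We have $e\neq0$, because $\gamma$ acts freely on the finite-dimensional space $S\ast S$. The element $\gamma\tau$ fixes the points $\frac12z+\frac12\gamma z$, so $e$ restricts to zero on $\langle\gamma\tau\rangle$. The class $\alpha^{2c}$ does not. Hence $e$ and $\alpha^{2c}$ are distinct nonzero elements of the kernel, a contradiction.
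\end{proof}

\end{document}
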